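\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\p}{\partial}

\title{A short proof of small scale creation\\ for 2D capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Luo and Yao showed that the vorticity gradient of a periodic, finite-depth capillary water wave can grow double-exponentially throughout its lifespan, starting from a flat surface and an arbitrarily small velocity. We give a short, self-contained proof of their theorem. The velocity near the stagnation point is read off directly from the Cauchy--Pompeiu formula, so no approximate Biot--Savart law is needed. The growth then follows by tracking the two quantities $|x|^2$ and $x_1^2-x_2^2$ along particle trajectories.
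\end{abstract}

\noindent MSC codes: 35Q35, 76B45.

\section{Introduction}

Let $\T=\R/2\mathbb{Z}$, identified with $[-1,1)$. We consider an ideal fluid filling a region $\calD_t\subset\T\times\R_+$ that lies between the bottom $\Gamma_b=\T\times\{0\}$ and a free curve $\Gamma_t$. Its velocity $u$ and pressure $p$ solve
\begin{equation}\label{euler}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla p=0,\quad \nabla\cdot u=0 &\text{in }\calD_t,\\
V=u\cdot\calN,\quad p=\sigma\calH &\text{on }\Gamma_t,\\
u_2=0 &\text{on }\Gamma_b.
\end{cases}
\end{equation}
Here $\calN$, $V$ and $\calH$ are the outward unit normal, the normal velocity and the curvature of $\Gamma_t$, and $\sigma>0$ is the coefficient of surface tension. The initial domain will always be
\[
\calD_0=\T\times(0,2),
\]
and $\omega=\p_1u_2-\p_2u_1$ denotes the vorticity.

The free boundary problem with surface tension is locally well-posed in Sobolev spaces \cite{CS,Sch,SZ}. In several settings, small irrotational data are known to remain small for very long times, or forever \cite{BD,IT,IP}. Vorticity changes the picture. In a fixed disk, Kiselev and \v{S}ver\'ak \cite{KS} found smooth Euler flows for which $\|\nabla\omega\|_{L^\infty}$ grows double-exponentially. Xu \cite{Xu} extended this to symmetric domains, and Zlato\v{s} \cite{Z25} obtained the optimal rate on the half-plane. Hu, Luo and Yao \cite{HLY} carried the Kiselev--\v{S}ver\'ak construction over to \eqref{euler}. More recently, Tu \cite{Tu} combined \cite{HLY} with \cite{Z25} to treat gravity-capillary waves over an unbounded bottom.

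The purpose of this note is to give a simpler proof of the main result of \cite{HLY}, which we state with explicit constants.

\begin{thm}\label{thm:main}
Let $\sigma=1$. There is a velocity field $v_0\in C^\infty(\overline{\calD_0})$ with the following property. For every $\eps\in(0,1)$, the solution of \eqref{euler} with initial domain $\calD_0$ and initial velocity $u_0=\eps v_0$ satisfies
\begin{equation}\label{growth}
\|\nabla\omega(t,\cdot)\|_{L^\infty(\calD_t)}\ge\eps\exp\big(6\exp(\eps t/\pi)\big)\quad\text{for all }t\in[0,T),
\end{equation}
where $T$ is its lifespan.
\end{thm}

\begin{rmk}
(1) This is \cite[Theorem 1.1]{HLY} with $\eps_0=1$, $c_1=6$ and $c_2=1/\pi$.

(2) As in \cite{HLY}, ``the solution'' is the unique maximal $H^s$ solution given by the local theory, for a fixed $s\ge4$. In particular, $u$ and $\omega$ are $C^1$ in space up to the boundary. Beyond this framework we use only textbook facts, such as the Poincar\'e inequality and the Cauchy--Pompeiu formula.
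\end{rmk}

We keep the scenario of \cite{KS,HLY}. The vorticity is odd in $x_1$ and constant on most of the right half of the fluid, which makes the flow strongly hyperbolic at the origin. One follows an inner scale $a(t)$ and an outer scale $b(t)$, and shows that $\log(b/a)$ grows exponentially. These ideas are due to \cite{KS}, and the use of the energy to keep $\Gamma_t$ away from the origin is due to \cite{HLY}. The simplification is in the two remaining parts of the argument.

The first is the velocity estimate. In \cite{HLY}, and likewise in \cite{Tu}, one compares $u$ with the solution of an auxiliary Dirichlet problem in a strip and estimates the harmonic difference. One then appeals to a version of the key lemma of \cite{KS}, taken from \cite{Z15} or \cite{Z25}, which treats each component of the velocity separately and has logarithmic error terms. We need only the cruder statement
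\begin{equation}\label{intro:strain}
\eps^{-1}u(t,x)=\Lambda(t,|x|)\,(-x_1,x_2)+O(|x|),
\end{equation}
where $\Lambda(t,r)$ is an explicit integral of the vorticity outside the disk of radius $r$. For the Biot--Savart law on $\R^2$, an expansion of this type appears in Elgindi--Jeong \cite[Lemma 5.1]{EJ}; a strain depending only on the radius is also used in \cite{Z25}. We prove \eqref{intro:strain} for $u$ itself, by one application of the Cauchy--Pompeiu formula. The device of symmetrizing the kernel and rescaling it is as in Elgindi \cite{E}.

The second is the region on which the vorticity stays constant. In \cite{KS,HLY} this is a trapezoid whose vertical sides move with the extreme values of $u_1$ along them, and \cite{Z25,Tu} use a more elaborate region with a curved top. We use
\[
\{x:\ |x|<b(t),\ \ x_1^2-x_2^2>a(t)^2\}.
\]
The reason is that the field $(-x_1,x_2)$ decreases $x_1^2-x_2^2$ at the rate $2|x|^2$, whatever the direction of $x$. Thus a single hyperbola does the work of both the inner side and the diagonal of the trapezoid, and the error in \eqref{intro:strain} is harmless along all of it. Moreover, $a$ and $b$ solve ODEs that involve only $\Lambda$, and the difference of their rates is bounded below by an elementary integral. We have not seen this barrier in earlier work.

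\subsection*{Notations}
\begin{itemize}
\item $B_r$ is the open disk of radius $r$ about the origin, $\Omega:=B_1\cap\{x_2>0\}$, and $\calD_t^+:=\calD_t\cap\{0<x_1<1\}$. We identify $\R^2$ with $\C$, and write $\bar\p=\frac12(\p_1+i\p_2)$. Integrals in $dy$ are with respect to area.
\item $C$ stands for a universal constant, not necessarily the same at each occurrence.
\end{itemize}

\section{Preliminary results}

This section contains two standard facts about \eqref{euler}. From now on $\sigma=1$.

\subsection{Symmetry and transport}

We call a vector field \emph{symmetric} if its first component is odd in $x_1$ and its second component is even in $x_1$.

\begin{lem}\label{lem:sym}
The flow map of $u$ is an area-preserving diffeomorphism from $\calD_0$ onto $\calD_t$, and $\omega$ is constant along its trajectories. If $u_0$ is symmetric, then $u(t,\cdot)$ is symmetric for all $t\in[0,T)$, and the flow maps $\calD_0^+$ onto $\calD_t^+$.
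\end{lem}

\begin{proof}
The first sentence follows from the boundary conditions, from $\nabla\cdot u=0$, and from the curl of the momentum equation, which reads $\p_t\omega+u\cdot\nabla\omega=0$. The reflection $x_1\mapsto-x_1$ is an isometry that preserves $\Gamma_b$, so it takes solutions of \eqref{euler} to solutions. It fixes symmetric data, hence by uniqueness it fixes the solution. Being odd and $2$-periodic in $x_1$, the component $u_1$ vanishes on $\{x_1=0\}$ and on $\{x_1=1\}$. Therefore no trajectory enters or leaves these lines.
\end{proof}

\subsection{Conservation of energy}

\begin{lem}\label{lem:energy}
Let $K(t)=\frac12\int_{\calD_t}|u|^2\,dx$, and let $L(t)$ be the length of $\Gamma_t$. Then $K(t)+L(t)=K(0)+2$ for all $t\in[0,T)$.
\end{lem}

\begin{proof}
We have $L(0)=2$. By \eqref{euler}, the divergence theorem and the first variation of length,
\[
K'(t)=-\int_{\calD_t}u\cdot\nabla p\,dx=-\int_{\Gamma_t}\calH V\,dS=-L'(t).\qedhere
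\]
\end{proof}

\section{Uniform-in-time estimates}

We first show that a fixed half-disk always lies in the fluid, and then describe the velocity near its center.

\subsection{Control of the free boundary}

The following is the confinement argument of \cite{HLY}.

\begin{prop}\label{prop:conf}
If $K(0)<2\sqrt2-2$, then $\Omega\subset\calD_t$ and $K(t)\le K(0)$ for all $t\in[0,T)$.
\end{prop}

\begin{proof}
The closed curve $\Gamma_t$ winds once around the cylinder, so the total variation of $x_1$ along it is at least $2$. Hence $L(t)\ge2$, and Lemma~\ref{lem:energy} gives $K(t)\le K(0)$. The same lemma gives $L(t)<2\sqrt2$.

Since $\calD_t$ has the same area as $\calD_0$, some point of $\Gamma_t$ has $x_2\ge2$. If another had $x_2\le1$, the total variation of $x_2$ along $\Gamma_t$ would also be at least $2$, forcing $L(t)\ge\sqrt{2^2+2^2}=2\sqrt2$. So $\Gamma_t\subset\{x_2>1\}$, and $\calD_t$ contains $\T\times(0,1]$.
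\end{proof}

\subsection{The velocity near the origin}

The next estimate is local, and makes no reference to the free boundary.

\begin{prop}\label{prop:strain}
There is a universal constant $M>0$ with the following property. Let $v\in C^1(\overline\Omega;\R^2)$ be symmetric and divergence-free, with $v_2=0$ on $\{x_2=0\}$. Put $w=\p_2v_1-\p_1v_2$, and suppose that $|w|\le1$ and $\|v\|_{L^2(\Omega)}\le2$. Define
\begin{equation}\label{Lambda}
\Lambda(r):=\frac2\pi\int_r^{1/2}\int_0^{\pi/2}w(\rho e^{i\theta})\sin2\theta\,d\theta\,\frac{d\rho}{\rho}.
\end{equation}
Then
\begin{equation}\label{strain}
\big|v(x)-\Lambda(|x|)\,(-x_1,x_2)\big|<M|x|\quad\text{for all }x\in\Omega\text{ with }|x|\le\tfrac14.
\end{equation}
\end{prop}

\begin{proof}
The function $F=v_1-iv_2$ is real on the real axis, so the rule $F(\bar z)=\overline{F(z)}$ extends it to a Lipschitz function on $B_1$. Since $v$ is symmetric, $F(-z)=-F(z)$. Since $v$ is divergence-free, $\bar\p F=\frac i2w$ a.e., where the extended $w$ is odd in both $x_1$ and $x_2$.

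Fix a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and let
\[
g:=\bar\p(\chi F)=\tfrac i2\chi w+F\,\bar\p\chi.
\]
Then $g(-y)=g(y)$, $\|g\|_{L^1}\le C$, and $g=\frac i2w$ on $B_{1/2}$. The Cauchy--Pompeiu formula says that $h(z)=\frac1\pi\int_\C\frac{\bar\p h(y)}{z-y}\,dy$ for every compactly supported Lipschitz function $h$. Apply it to $h=\chi F$, and average over $y\mapsto-y$. For $0<|z|\le\frac14$ this gives
\[
\frac{F(z)}z=\frac1\pi\int_{B_1}\frac{g(y)}{z^2-y^2}\,dy.
\]

The region $|y|\ge\frac12$ contributes at most $C$ in modulus, because $|z^2-y^2|\ge\frac3{16}$ there. On $B_{1/2}$, where $|g|\le\frac12$, we replace the kernel by $-y^{-2}\mathbf 1_{|y|>|z|}$. By the substitution $y=z\zeta$, the error is at most
\[
\frac1{2\pi}\int_\C\left|\frac1{1-\zeta^2}+\frac{\mathbf 1_{|\zeta|>1}}{\zeta^2}\right|d\zeta.
\]
This is a finite constant: the integrand is $O(|\zeta\mp1|^{-1})$ near $\pm1$, is $O(|\zeta|^{-4})$ at infinity, and is bounded elsewhere. What remains is
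\[
-\frac i{2\pi}\int_{|z|}^{1/2}\int_0^{2\pi}w(\rho e^{i\theta})\,(\cos2\theta-i\sin2\theta)\,d\theta\,\frac{d\rho}\rho=-\Lambda(|z|),
\]
since by oddness the cosine term vanishes and the four quadrants contribute equally to the sine term. Thus $|F(z)+\Lambda(|z|)z|\le C|z|$, which is \eqref{strain} for any $M>C$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $M$ from Proposition~\ref{prop:strain}, define $\delta\in(0,\frac14)$ by
\[
\log\frac1\delta=2\pi M+7.
\]
Choose an odd function $f\in C^\infty(\T)$ with $0\le f\le1$ on $[0,1]$ and $f=1$ on $[\delta^2,1-\delta^2]$. Let $\phi$ solve $\Delta\phi=f(x_1)$ in $\calD_0$ with $\phi=0$ on $\p\calD_0$, and set
\[
v_0:=(\p_2\phi,-\p_1\phi).
\]
This field is smooth, symmetric, divergence-free and tangent to $\Gamma_b$, and it does not depend on $\eps$. The Poincar\'e inequality in $x_2$ gives
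\[
\|v_0\|_{L^2}^2=-\int_{\calD_0}f\phi\,dx\le2\|\phi\|_{L^2}\le\frac4\pi\|v_0\|_{L^2}.
\]
So for $u_0=\eps v_0$ and $\eps\in(0,1)$ we have $K(0)\le8\eps^2/\pi^2<2\sqrt2-2$.

Put $w:=-\omega/\eps$, so that $w(0,x)=f(x_1)$. By Lemma~\ref{lem:sym}, $w$ is odd in $x_1$, and
\begin{equation}\label{w}
0\le w\le1\ \text{ in }\calD_t^+,\qquad\big|\{x\in\calD_t^+:w(t,x)\ne1\}\big|\le4\delta^2.
\end{equation}
By Proposition~\ref{prop:conf}, $\Omega\subset\calD_t$ and $\|u/\eps\|_{L^2(\Omega)}\le4/\pi<2$. Hence Proposition~\ref{prop:strain} applies to $v=u(t,\cdot)/\eps$ for every $t\in[0,T)$. We write $\Lambda(t,r)$ for the corresponding function \eqref{Lambda}.

\medskip
\noindent\textbf{Step 1. The strain is large.}
From \eqref{Lambda} and \eqref{w} we get
\begin{equation}\label{Lip}
-\frac2\pi\le r\,\p_r\Lambda(t,r)\le0.
\end{equation}
Also, $\rho^{-1}d\theta\,d\rho$ is at most $\delta^{-2}$ times the area element when $\rho\ge\delta$. So \eqref{w} gives, for $0<r\le\delta$,
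\begin{equation}\label{large}
\Lambda(t,r)\ge\Lambda(t,\delta)\ge\frac2\pi\Big(\log\frac1{2\delta}-4\Big)\ge M+1.
\end{equation}
Together, \eqref{Lip} and \eqref{large} show that
\begin{equation}\label{mono}
r\mapsto\big(\Lambda(t,r)-M\big)\,r^2\quad\text{is increasing on }(0,\delta],
\end{equation}
as its derivative is at least $(2-\frac2\pi)r$.

\medskip
\noindent\textbf{Step 2. A region where $w=1$.}
Define $a(t)$ and $b(t)$ by
\begin{equation}\label{ab}
\begin{aligned}
a'&=-\eps\big(\Lambda(t,a)-M\big)\,a,&\qquad a(0)&=\delta^2,\\
b'&=-\eps\big(\Lambda(t,b)+M\big)\,b,& b(0)&=\delta.
\end{aligned}
\end{equation}
Written for $\log a$ and $\log b$, these equations have continuous right-hand sides which, on $(-\infty,\log\delta]$, are uniformly Lipschitz by \eqref{Lip} and negative by \eqref{large}. Hence $a$ and $b$ exist on $[0,T)$ and take values in $(0,\delta]$. We claim that
\begin{equation}\label{claim}
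w(t,\cdot)=1\quad\text{on}\quad R_t:=\big\{x\in\calD_t^+:\ |x|<b(t),\ \ x_1^2-x_2^2>a(t)^2\big\}.
\end{equation}
This holds at $t=0$, since $R_0\subset\{\delta^2<x_1<\delta\}$. It therefore suffices to show that a trajectory $x(\cdot)$ with $x(t)\in R_t$ has $x(0)\in R_0$.

Suppose not, and let $s\in[0,t)$ be the last time at which $x(s)\notin R_s$. We have $x(s)\in\calD_s^+$ by Lemma~\ref{lem:sym}. So at time $s$, by continuity,
\[
a^2\le x_1^2-x_2^2\le|x|^2\le b^2,
\]
with equality in the first or the last place. Taking the scalar product of $\dot x=u$ with $2(x_1,x_2)$ and with $2(x_1,-x_2)$, and using \eqref{strain} and $\Lambda\ge0$, we find at time $s$ that
\begin{align}
\big(|x|^2\big)'&>-2\eps\big(\Lambda(s,|x|)+M\big)|x|^2,\label{outer}\\
\big(x_1^2-x_2^2\big)'&<-2\eps\big(\Lambda(s,|x|)-M\big)|x|^2.\label{inner}
\end{align}
If $|x|=b$, the right-hand side of \eqref{outer} equals $(b^2)'$. If $x_1^2-x_2^2=a^2$, the right-hand side of \eqref{inner} is at most $(a^2)'$, by \eqref{mono} and $a\le|x|\le\delta$. In either case the trajectory is outside the region just after time $s$, contrary to the choice of $s$. This proves \eqref{claim}.

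\medskip
\noindent\textbf{Step 3. The two scales separate.}
Let $\ell:=\log(b/a)$, and consider a time at which $\ell>0$. For $a<\rho<b$, the point $\rho e^{i\theta}$ of the first quadrant lies in $R_t$ exactly when $\cos2\theta>a^2/\rho^2$. The integral of $\sin2\theta$ over these angles is $\frac12(1-a^2/\rho^2)$. Since $w\ge0$ in the quadrant, \eqref{claim} yields
\[
\Lambda(t,a)-\Lambda(t,b)\ge\frac1\pi\int_a^b\Big(1-\frac{a^2}{\rho^2}\Big)\frac{d\rho}\rho\ge\frac{\ell-1}\pi.
\]
By \eqref{ab}, it follows that
\[
\ell'=\eps\big(\Lambda(t,a)-\Lambda(t,b)-2M\big)\ge\frac\eps\pi\,(\ell-2\pi M-1).
\]
As $\ell(0)=2\pi M+7$, we obtain $\ell(t)\ge2\pi M+1+6e^{\eps t/\pi}$ for as long as $\ell$ remains positive, and hence for all $t\in[0,T)$.

Finally, $(a(t),0)$ lies in the closure of $R_t$, so $w(t,a(t),0)=1$, while $w(t,0,0)=0$ by oddness. Since $b\le1$, we conclude that
\[
\|\nabla\omega(t,\cdot)\|_{L^\infty(\calD_t)}\ge\frac\eps{a(t)}\ge\eps e^{\ell(t)}\ge\eps\exp\big(6\exp(\eps t/\pi)\big).\qedhere
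\]
\end{proof}

\section{Discussions}

We close with two comments on the scope of the proof.

\medskip
1. \textbf{General surface tension and gravity.} The pressure and the dynamic boundary condition enter the estimates only through Proposition~\ref{prop:conf}. For any $\sigma>0$ and gravity $g\ge0$, the conserved energy is $K+\sigma L+g\int_{\calD_t}x_2\,dx$. As noted in \cite{HLY}, the last term is smallest at $t=0$, because the area is fixed. Thus $K(t)+\sigma L(t)\le K(0)+2\sigma$, and the conclusion of Proposition~\ref{prop:conf} holds when $K(0)<(2\sqrt2-2)\sigma$. Consequently \eqref{growth} holds, with the same $v_0$, for all $\eps\in(0,\sqrt\sigma)$.

\medskip
2. \textbf{The rate and the role of periodicity.} The rate $\eps/\pi$ is the same as in the proof of \cite{HLY}. It reflects the fact that $R_t$ lies below the diagonal, and so carries only half of the angular integral in \eqref{Lambda}. The sharp rate on the half-plane, which is $2/\pi$ for vorticity of unit size, is reached in \cite{Z25} with regions that asymptotically fill the quadrant. Also, Step~1 uses that $w=1$ outside a small part of $\calD_t^+$, which relies on the finite area of the periodic cell. The argument given here therefore does not cover the unbounded setting of \cite{Tu}.

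\end{document}
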